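# Short proofs for hub labeling and stable multiway cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three headline theorems of Angelidakis's thesis: the $O(\log D)$-approximation for Hub Labeling on graphs with unique shortest paths, the $\Omega(\log n)$-hardness of Hub Labeling on general graphs, and the integrality of the CKR relaxation on $(2-2/k)$-stable instances of Multiway Cut. The first two statements also become stronger. The dependence of the approximation ratio on $p$ becomes additive, and a single reduction proves hardness for every $\ell_p$ objective, which answers a question from the thesis. The only nontrivial theorem we quote is the hardness of Set Cover.

## 1 Introduction

Faced with an NP-hard problem, one may approximate the optimum on all instances or compute it exactly on well-behaved ones. The thesis of Angelidakis [A18] takes the first route for Hub Labeling and the second for problems that are stable in the sense of Bilu and Linial [BL12].

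**Definition 1.1 (Hub Labeling).** Let $G=(V,E)$ be a connected undirected graph with positive edge lengths. A *hub labeling* gives each vertex $u$ a label $H_u\subseteq V$, so that for all $u,v$ (possibly equal) some vertex of $H_u\cap H_v$ lies on a shortest $u$–$v$ path. Such a vertex *covers* the pair. For $p\in[1,\infty]$, the problem $\mathrm{HL}_p$ is to minimize $\|H\|_p$, the $\ell_p$-norm of the vector $(|H_u|)_{u\in V}$.

Cohen et al. [CHKZ03] gave an $O(\log |V|)$-approximation for $\mathrm{HL}_1$, and Babenko et al. [BGGN16] extended it to all $p$. Part I of the thesis, based on [AMO17], improves this ratio when shortest paths are unique. It also shows that in general the ratio is optimal for $p=1$ and for $p=\Omega(\log|V|)$.

**Definition 1.2 (stable Multiway Cut).** Let $G=(V,E)$ have positive edge weights $w$ and terminals $s_1,\dots,s_k$, where $k\ge2$. A *multiway cut* is a map $j:V\to[k]$ with $j(s_i)=i$. Its cost is the total weight of the edges $uv$ with $j(u)\ne j(v)$. The instance is *$\gamma$-stable* if one multiway cut is the unique optimum for all weights $w'$ with $w\le w'\le\gamma w$.

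Makarychev, Makarychev and Vijayaraghavan [MMV14] proved that the CKR relaxation [CKR00] is integral on $4$-stable instances. Part II of the thesis, based on [AMM17], lowers $4$ to $2-2/k$.

**Our results.** The thesis does not single out one main theorem, so we reprove all three of these results. We do not treat its other results, such as those on trees, Independent Set, clustering and TSP.

1. *Unique shortest paths* (Theorem 2.1; compare [A18, §2.4–2.5]). We keep the two ideas of [AMO17], pre-hubs and a random order, but define each label by a closed formula and bound its size by Minkowski's inequality. This removes the auxiliary branching vertices, the decomposition into disjoint paths, independence between paths, and the moment inequality of Berend and Tassa [BT10]. The ratio improves from $O(\frac{p}{\ln(p+1)}\log D)$ to $O(\log D+p)$, and our explicit bound is never worse than the old one.

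2. *Hardness* (Theorem 3.2; compare [A18, §2.6]). The thesis uses two reductions, a vertex-weighted intermediate problem, a normalization lemma for degree-one vertices, and a rewriting of the labeling in each reduction. We use one unweighted graph and one counting argument. The proof works for every $p\in[1,\infty]$, which settles the second question of [A18, Chapter 4].

3. *Stable Multiway Cut* (Theorem 4.1; compare [A18, §6.1]). The thesis moves the LP solution close to an integral one, mixes two rounding rules, and checks two conditions for each of two kinds of edges. We apply one threshold rule to an arbitrary LP solution and check one inequality for each kind of edge.

Each section credits the ingredients it borrows.

**Organization of material.** Sections 2, 3 and 4 prove these results and can be read independently. Section 5 lists open problems. Throughout, $[n]=\{1,\dots,n\}$.

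## 2 Approximating hub labeling when shortest paths are unique

Let $P_{uv}$ be the vertex set of the unique shortest $u$–$v$ path. Let $D=\max_{u,v}|P_{uv}|$ and $h=\sum_{i=1}^D 1/i\le 1+\ln D$. For $p\in[1,\infty)$ we use the convex relaxation of [AMO17], in which $X_u=\sum_w x_{uw}$:

$$
\min\ \|X\|_p\qquad\text{s.t.}\qquad \sum_{w\in P_{uv}}\min\{x_{uw},x_{vw}\}\ge1\quad\text{for all }u,v,\qquad x\ge0 .
$$

Its value is at most the optimum of $\mathrm{HL}_p$, and it can be solved to any fixed accuracy in polynomial time.

Given a feasible $x$, call a path $P_{yv}$ *$u$-heavy* if $y\in P_{uv}$ and $\sum_{w\in P_{yv}}x_{uw}\ge 1/2$.

> **Algorithm 1.**
> 1. For each $u$, start with $B_u=\emptyset$. While some $u$-heavy path misses $B_u$, choose such a path $P_{yv}$ with $y$ farthest from $u$, and add $y$ to $B_u$.
> 2. Order $V$ uniformly at random. Let $R_{ub}=\{w\in P_{ub}: w\text{ is the earliest vertex of }P_{wb}\}$.
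> 3. Return $H_u=\bigcup_{b\in B_u}R_{ub}$ for every $u$.

The sets $B_u$ are the pre-hubs of [AMO17]. Prefix minima of a random order were also used by Gupta, Kosowski and Viennot [GKV19] to build hopsets. The independence of records below is classical [R62], and the moment estimate follows Ahle [Ah22]. We prove both.

**Theorem 2.1.** *Algorithm 1 runs in polynomial time and always returns a hub labeling. For every $p\in[1,\infty)$,*

$$
\mathbb E\,\|H\|_p\ \le\ \frac{2p}{\ln(1+p/h)}\,\|X\|_p .
$$

*Proof.* The running time is clear.

*Feasibility.* Fix $u,v$. Walk from $u$ to $v$, adding up $\min\{x_{uw},x_{vw}\}$, and let $y$ be the first vertex at which the sum reaches $1/2$. Then $P_{yu}$ is $v$-heavy and $P_{yv}$ is $u$-heavy. So there are $b'\in B_v\cap P_{yu}$ and $b\in B_u\cap P_{yv}$, and the path visits $u,b',b,v$ in this order, possibly with coincidences. The earliest vertex of $P_{b'b}$ belongs to both $R_{ub}$ and $R_{vb'}$, so it covers the pair.

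*Size of $B_u$.* The paths chosen for $u$ in step 1 are disjoint. Indeed, suppose that $P_{yv}$ and a later path $P_{y'v'}$ share a vertex $z$. Both $y$ and $y'$ lie on $P_{uz}$, and $y'$ is no farther from $u$ than $y$ is. Hence $y\in P_{y'v'}$, although this path missed $B_u$ when it was chosen, a contradiction. Each chosen path contributes at least $1/2$ to $X_u$, so $|B_u|\le 2X_u$.

*Cost.* List $P_{ub}$ starting from $b$. The $i$-th vertex is in $R_{ub}$ exactly when it is the earliest of the first $i$. This has probability $1/i$ whatever the relative order of the first $i-1$ vertices, so these events are independent. With $\lambda=\ln(1+p/h)$ we get

$$
\mathbb E\,e^{\lambda|R_{ub}|}=\prod_{i=1}^{|P_{ub}|}\Bigl(1+\frac{p}{hi}\Bigr)\le e^p .
$$

The inequality $t\le e^{t-1}$ gives $(\lambda|R_{ub}|/p)^p\le e^{\lambda|R_{ub}|-p}$, and therefore $\mathbb E|R_{ub}|^p\le(p/\lambda)^p$. By Minkowski's inequality,

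$$
(\mathbb E|H_u|^p)^{1/p}\le |B_u|\,p/\lambda\le (2p/\lambda)\,X_u .
$$

Finally, Jensen's inequality gives $\mathbb E\|H\|_p\le(\sum_u\mathbb E|H_u|^p)^{1/p}\le(2p/\lambda)\|X\|_p$. ∎

**Remark 2.2.** Since $h\ge1$, concavity gives $\ln(1+p/h)\ge\ln(1+p)/h$. The ratio is thus at most $2hp/\ln(1+p)$, compared with $3.768\,hp/\ln(1+p)$ in [A18]. Since $\ln(1+t)\ge 2t/(2+t)$, it is also at most $2h+p$.

**Remark 2.3.** For $p=1$, we have $\mathbb E\sum_u\sum_{b\in B_u}|R_{ub}|\le2h\|X\|_1$. Given any initial segment of the order, the probability that $w\in P_{ub}$ lies in $R_{ub}$ is $0$, $1$ or $1/|P_{wb}|$, and it is easy to tell which. So the method of conditional expectations gives a deterministic $2h$-approximation, recovering the derandomization in [A18].

## 3 One hardness reduction for every $p$

A Set Cover instance is a family $\mathcal S$ of $m$ sets with union $[n]$. Let $\tau$ be the size of its smallest cover. We use the following result.

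**Theorem 3.1 ([RS97, DS14]).** *There is a constant $c_0>0$ such that it is NP-hard to approximate Set Cover within a factor of $c_0\ln(n+m)$.*

**Theorem 3.2.** *There is a constant $c>0$ such that, for every $p\in[1,\infty]$, it is NP-hard to approximate $\mathrm{HL}_p$ within a factor of $c\ln N$ on $N$-vertex graphs. This holds even for unweighted graphs of diameter at most $4$, and $p$ may depend on $N$.*

We build a graph in which every hub labeling has *average* label size $\Omega(n\tau)$, while some hub labeling has *maximum* label size $O(n\tau)$. Every normalized $\ell_p$-cost lies between the average and the maximum.

The core of the graph is adapted from the thesis's reduction for $p=\infty$, and the thesis uses pendant leaves to simulate vertex weights when $p=1$. Here the two devices are combined, and a cover is read directly from the labels of the leaves.

**The graph.** All edges have length $1$, and the indices $u,v,i,j$ range over $[n]$.

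- The *core* consists of vertices $a_{ui}$, $b_{vj}$ and $s_{uvS}$ (for $S\in\mathcal S$), together with two vertices $q_a,q_b$.
- The vertex $s_{uvS}$ is adjacent to $a_{ui}$ for every $i$, and to $b_{vj}$ for every $j\in S$.
- The vertex $q_a$ is adjacent to all $a$- and $s$-vertices, and $q_b$ is adjacent to all $b$- and $s$-vertices.
- Every $a$-vertex and every $b$-vertex has $m$ pendant leaves.

There are $N=n^2(3m+2)+2\le7n^2m$ vertices. Any two core vertices are within distance $2$, so the diameter is at most $4$. The property we need is:

$(*)$ The shortest paths from $a_{ui}$ to $b_{vj}$ are exactly the paths $a_{ui},\,s_{uvS},\,b_{vj}$ with $j\in S$.

**Lemma 3.3.** *Some hub labeling has all labels of size at most $5n\tau$.*

*Proof.* Let $\mathcal C$ be an optimal cover, and for each $j$ fix $S_j\in\mathcal C$ containing $j$. The label of each core vertex contains the vertex itself, $q_a$ and $q_b$. In addition:

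- $s_{uvS}$ gets all its neighbors;
- $a_{ui}$ gets $s_{uvS}$ for all $v$ and all $S\in\mathcal C$;
- $b_{vj}$ gets $s_{uvS_j}$ for all $u$.

A leaf gets itself and the label of its neighbor. All labels have size at most $\max\{2n+3,\ n\tau+4\}\le5n\tau$.

Each pair $\{z,z\}$ is covered by $z$. A pair of core vertices that are adjacent, or that include $q_a$ or $q_b$, is covered by one of its two members. The pair $\{a_{ui},b_{vj}\}$ is covered by $s_{uvS_j}$. Every other core pair is at distance $2$ and is covered by its common neighbor $q_a$ or $q_b$. For two distinct vertices that include a leaf, replace each leaf by its neighbor and use the hub of the resulting core pair. ∎

**Lemma 3.4.** *From any hub labeling $H$ one can compute, in polynomial time, a set cover of size at most $7\|H\|_1/(nN)$.*

*Proof.* For each $a$- or $b$-vertex $z$, choose a leaf $z'$ of $z$ whose label is smallest. An *entry* is a pair $(z',w)$ with $w\in H_{z'}$. There are at most $\|H\|_1/m$ entries.

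For each triple $(u,i,v)$ we build a cover $\mathcal C_{uiv}$. For each $j$, take a hub $w$ that covers $\{a'_{ui},b'_{vj}\}$. By $(*)$, one of three cases occurs.

- If $w=s_{uvS}$ with $j\in S$, take $S$ and charge it to $(a'_{ui},w)$.
- If $w\in\{b_{vj},b'_{vj}\}$, take the first set containing $j$ and charge it to $(a'_{ui},w)$.
- If $w\in\{a_{ui},a'_{ui}\}$, take the first set containing $j$ and charge it to $(b'_{vj},w)$.

In every case, the entry determines both the triple $(u,i,v)$ and the set taken. Hence $\sum_{u,i,v}|\mathcal C_{uiv}|\le\|H\|_1/m$. The smallest of these $n^3$ covers has size at most $\|H\|_1/(n^3m)\le7\|H\|_1/(nN)$. ∎

*Proof of Theorem 3.2.* Let $H$ be a $\rho$-approximate solution of $\mathrm{HL}_p$, and let $H^*$ be the labeling of Lemma 3.3. By the power mean inequality,

$$
\|H\|_1/N\ \le\ N^{-1/p}\|H\|_p\ \le\ \rho\,N^{-1/p}\|H^*\|_p\ \le\ 5\rho\, n\tau .
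$$

Lemma 3.4 now yields a cover of size at most $35\rho\tau$. Since $N\le(n+m)^4$, Theorem 3.1 gives the result with $c=c_0/140$. ∎

## 4 The CKR relaxation on stable instances

The CKR relaxation assigns to every vertex $u$ a probability vector $x_u$ on $[k]$, with $x_{s_i}=e_i$. It minimizes $\sum_{e\in E}w_e\,d(e)$, where

$$
d(uv)=\tfrac12\|x_u-x_v\|_1=1-\sum_i\min\{x_u(i),x_v(i)\}.
$$

The rounding scheme of [AMM17] thresholds one of two scores, chosen at random. Lang, Sontag and Vijayaraghavan [LSV18] use one of those scores alone to obtain the factor $2$ for Potts models. Both arguments first pass to an almost integral solution.

Below we add the two scores and integrate over all positive thresholds, so no such step is needed. The resulting moves are the expansion moves of [BVZ01], which Y. Makarychev [M23] also uses for $(2-2/k)$-stable instances. Thresholding a linear transform of the LP solution appears in [BSW17].

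**Theorem 4.1.** *Let $\gamma=2-2/k$, and let $j$ be the optimal multiway cut of a $\gamma$-stable instance. Then $x_u=e_{j(u)}$ is the unique optimal solution of the CKR relaxation.*

*Proof.* Let $F$ be the set of edges cut by $j$. Multiply the weights on $F$ by $\gamma$. By stability, every multiway cut $j'$, with cut edges $F'$, satisfies

$$
\gamma\,w(F\setminus F')\le w(F'\setminus F),\qquad\text{strictly if } j'\ne j. \tag{1}
$$

Let $x$ be any feasible solution other than $(e_{j(u)})_{u\in V}$. We show that it costs more than $w(F)$. Define

$$
t_u=1-x_u(j(u)),\qquad f_i(u)=(k-1)\,x_u(i)+t_u\quad\text{for } i\ne j(u).
$$

For $i\in[k]$ and $r>0$, obtain $j_{i,r}$ from $j$ by moving to part $i$ every vertex $u$ with $j(u)\ne i$ and $f_i(u)>r$. Terminals have score $0$ and never move, so $j_{i,r}$ is a multiway cut.

For an edge $e$, consider the set of $r>0$ for which exactly one of $j$ and $j_{i,r}$ cuts $e$. Let $\mu(e)$ be its Lebesgue measure, summed over $i$. This is finite because all scores are at most $k$.

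Some vertex $u$ has $t_u>0$, so $j_{i,r}\ne j$ whenever $i\ne j(u)$ and $r<t_u$. Integrating (1) over $r$ and summing over $i$ therefore gives

$$
\gamma\sum_{e\in F}w_e\,\mu(e)<\sum_{e\notin F}w_e\,\mu(e). \tag{2}
$$

*Case 1: $uv\notin F$.* Let $a=j(u)=j(v)$. The edge becomes cut exactly when one endpoint moves and the other does not. Since $|t_u-t_v|=|x_u(a)-x_v(a)|$,

$$
\mu(uv)=\sum_{i\ne a}|f_i(u)-f_i(v)|\le(k-1)\sum_{i\ne a}|x_u(i)-x_v(i)|+(k-1)|t_u-t_v|=\gamma k\,d(uv).
$$

*Case 2: $uv\in F$.* Let $a=j(u)$ and $b=j(v)$. The edge stops being cut exactly when both endpoints end up in part $i$, so

$$
\mu(uv)=f_a(v)+f_b(u)+\sum_{i\ne a,b}\min\{f_i(u),f_i(v)\}\ge(k-1)\bigl(1-d(uv)\bigr)+t_u+t_v .
$$

Moreover, $1-d(uv)\le x_v(a)+\sum_{i\ne a}x_u(i)\le t_v+t_u$. Hence $\mu(uv)\ge k(1-d(uv))$.

Substituting both bounds into (2) and dividing by $\gamma k$, we get

$$
\sum_{e\in F}w_e\bigl(1-d(e)\bigr)<\sum_{e\notin F}w_e\,d(e),
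$$

that is, $w(F)<\sum_{e\in E}w_e\,d(e)$. ∎

This gives the robust algorithm of [AMM17]. Solve the relaxation and return the solution if it is integral. Otherwise report, correctly, that the instance is not $(2-2/k)$-stable.

## 5 Open problems

Two questions from [A18] about graphs with unique shortest paths are not answered by these proofs.

1. Does Hub Labeling have a constant-factor approximation on such graphs? The reduction of Section 3 depends on the ties in $(*)$.
2. Is there an $O(\log D)$-approximation for every $p$, including $p=\infty$? Theorem 2.1 gives one for $p=O(\log D)$.
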